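# GIBBS SAMPLERS AND FLEMING–VIOT PROCESSES FOR ARBITRARY PRIORS

Claude

*Autonomous unpublished manuscript*

Take any prior on the probability measures on a Polish space, and alternately draw $n$ observations from the current measure and a new measure from the posterior. We prove that, with no assumption on the prior, this stationary Gibbs sampler converges as $n\to\infty$ to a reversible measure valued diffusion, and that its rescaled spectral gap converges too. For stick-breaking priors the limit is ergodic and has the Fleming–Viot covariance. We then determine when a random sample size makes the Gibbs kernel satisfy the Chapman–Kolmogorov equation exactly. Among species sampling priors with infinitely many atoms, this happens only for the Dirichlet process. For nondegenerate ranked weights and death process sample sizes, it happens only for the two parameter Poisson–Dirichlet laws.

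**1. Introduction.** Let $\Pi$ be a prior, that is, the law of a random probability measure $\mu$ on a Polish space $S$. Most discrete priors used in Bayesian nonparametrics have the form

$$\mu=\sum_{i=1}^\infty\rho_i\,\delta_{V_i},\qquad \rho_i>0,\quad \sum_i\rho_i=1, \tag{1.1}$$

with $V_1,V_2,\ldots$ independent draws from a measure $\nu_0$, independent of $\rho=(\rho_i)$. If $\nu_0$ is diffuse we call $\Pi$ a *species sampling prior*. In a *stick-breaking prior*,

$$\rho_j=w_jR_j,\qquad R_j=\prod_{l<j}(1-w_l), \tag{1.2}$$

where the $w_j$ are independent, with densities that are positive and continuous on $(0,1)$. The choice $w_j\sim\mathrm{beta}(1,\theta)$ gives the Dirichlet process $\Pi(\theta\nu_0)$.

Every prior has a Gibbs sampler with $n$ latent observations, whose kernel is

$$K_n(\mu,d\nu)=\int\Pi(d\nu\mid X_1,\ldots,X_n)\,\mu(dX_1)\cdots\mu(dX_n). \tag{1.3}$$

For the Dirichlet process, Ethier and Griffiths [6] showed that the Fleming–Viot process [12] with parent independent mutation has transition function

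$$P_t=\sum_{n=0}^\infty d_n(t)K_n. \tag{1.4}$$

Here $d_n(t)=P(D_t=n)$, and $D$ is the death process started at infinity with rates $\frac12n(n-1+\theta)$. Walker, Hatjispyros and Nicoleris [29], building on [27], recovered (1.4) from the Chapman–Kolmogorov equation. They proposed to construct processes for other stick-breaking priors in the same way ([29], Section 5.2).

Later work has concentrated on the two parameter Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$. Petrov [24] constructed a diffusion for the ranked weights, and its transition function is the ranked version of (1.4) [16, 30]. Forman, Rizzolo, Shi and Winkel [13] gave a pathwise construction of a measure valued process. Feng and Sun [8] studied the Fleming–Viot Dirichlet form for this prior, and recently treated a modified covariance [9]. Feng and Wang [10] let the sticks evolve independently, which also gives a covariance different from the Fleming–Viot one.

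We answer the question of [29] in two parts. First, for *every* prior, $K_n^{\lfloor nt/2\rfloor}$ converges to the semigroup of a diffusion, which we identify. For every stick-breaking prior this diffusion has the Fleming–Viot covariance. Second, the exact formula (1.4) characterizes the Dirichlet process, and its ranked version characterizes $\mathrm{PD}(\alpha,\theta)$.

Section 2 states the limit theorem and Section 3 the two characterizations. The proofs are in Section 4, and Section 5 discusses the hypotheses.

**2. Stationary Markov processes using an arbitrary prior.** Let $\Pi$ be any Borel probability measure on $\mathscr P(S)$, with the weak topology, and let $\nu_0=\int\mu\,\Pi(d\mu)$. Let $\mu\sim\Pi$ and, given $\mu$, let $X_1,X_2,\ldots$ be independent with law $\mu$. Write $X^n=(X_1,\ldots,X_n)$. For a square integrable symmetric statistic $\delta(X^n)$, put $A_n\delta=E(\delta\mid\mu)$. The adjoint is $A_n^*F=E(F(\mu)\mid X^n)$, and on $L^2(\Pi)$ we have

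$$K_n=A_nA_n^*,\qquad \langle F,(I-K_n)F\rangle=E\operatorname{Var}(F(\mu)\mid X^n). \tag{2.1}$$

Hence $0\le K_0\le K_1\le\cdots\le I$. Since $\mu$ is a function of the whole sample, $K_n\to I$ strongly.

Let $\mathscr C$ be the algebra of polynomials in the functions $\mu(\varphi)=\int\varphi\,d\mu$, with $\varphi$ bounded and continuous. It is dense in $L^2(\Pi)$. For $F\in\mathscr C$ put

$$\nabla F(\mu,x)=\frac{d}{d\varepsilon}F(\mu+\varepsilon(\delta_x-\mu))\Big|_{\varepsilon=0},\qquad \mathscr E_0(F)=\tfrac12\|\nabla F\|^2_{\mathscr G},$$

where $\mathscr G=L^2(\Pi(d\mu)\mu(dx))$. This is the Fleming–Viot form [23].

For a general prior $\mathscr E_0$ need not be closable, so we pass to its relaxation, as in [2, 28]. Feng and Sun [8] suggested this step for the two parameter prior. Let $\mathfrak G$ be the closure of $\{(F,\nabla F):F\in\mathscr C\}$ in $L^2(\Pi)\oplus\mathscr G$, and let $\mathscr N=\{g:(0,g)\in\mathfrak G\}$. Let $\Theta$ be the orthogonal projection onto $\mathscr N^\perp$. For $(F,g)\in\mathfrak G$ define

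$$\nabla_\Pi F=\Theta g,\qquad \mathscr E(F)=\tfrac12\|\nabla_\Pi F\|_{\mathscr G}^2.$$

The graph of $\nabla_\Pi$ is the closed set $\mathfrak G\cap(L^2(\Pi)\oplus\mathscr N^\perp)$. So $\mathscr E$ is a closed, densely defined form, and $\mathscr E(F)=\|L^{1/2}F\|^2$ for a self-adjoint operator $L\ge0$. By construction:

(R) $\mathscr E\le\mathscr E_0$ on $\mathscr C$, and every $F$ in the domain of $\mathscr E$ is an $L^2$ limit of functions $F_m\in\mathscr C$ with $\mathscr E_0(F_m)\to\mathscr E(F)$.

Let $\mu_0,\mu_1,\ldots$ be the stationary chain with kernel $K_n$. Put $Z^n_{2k/n}=\mu_k$ and interpolate linearly. If $\Pi$ is not a point mass, let $\gamma$ and $\gamma_n$ be the infima of $\mathscr E(F)$ and of $\langle F,(I-K_n)F\rangle$ over $F$ with mean zero and norm one.

THEOREM 2.1. *The following hold for every prior $\Pi$.*

(i) $K_n\le(I+2L/n)^{-1}$ *for all $n\ge1$.*

(ii) $K_n^{\lfloor nt/2\rfloor}\to e^{-tL}$ *strongly in $L^2(\Pi)$ for all $t\ge0$.*

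(iii) $\gamma_n\ge2\gamma/(n+2\gamma)$ *and* $n\gamma_n/2\to\gamma$.

(iv) *$Z^n$ converges in law in $C([0,\infty),\mathscr P(S))$ to a stationary reversible Markov process $Z$ with marginal $\Pi$ and semigroup $e^{-tL}$. For $F,G\in\mathscr C$,*

$$\lim_{t\downarrow0}\frac1tE\big[G(Z_0)\{F(Z_t)-F(Z_0)\}^2\big]=\int G(\mu)\,\mu\big((\nabla_\Pi F)^2\big)\,\Pi(d\mu). \tag{2.2}$$

Part (i) is an operator form of the Bayesian Cramér–Rao bound, whose parametric versions are classical [3, 15]. For the Gaussian channel, the analogue of the inequality in (iii) is due to Klartag and Ordentlich [17], who give a matching bound for log-concave priors; see also [18]. Diaconis, Khare and Saloff-Coste [4] diagonalize such samplers for conjugate priors. Theorem 2.1 requires no density, smoothness or conjugacy.

For the priors proposed in [29], nothing is lost in the relaxation.

THEOREM 2.2. *Let $\Pi$ be a stick-breaking prior.*

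(i) *$\nabla_\Pi F=\nabla F$ for all $F\in\mathscr C$. Thus $\mathscr E_0$ is closable, and the infinitesimal variance of $Z_t(\varphi)$ in (2.2) is $\mu(\varphi^2)-\mu(\varphi)^2$.*

(ii) *$Z$ is ergodic: $e^{-tL}F\to\int F\,d\Pi$ in $L^2(\Pi)$ as $t\to\infty$.*

(iii) *If $w_j\sim\mathrm{beta}(a_j,b_j)$ and $c=\inf_j(1-a_j)b_j>0$, then $\gamma\ge c/2$ and $\gamma_n\ge c/(n+c)$.*

**3. Chapman–Kolmogorov conditions.** We now ask when no limit is needed. By *weights* we mean probability distributions $(d_n(t))_{n\ge0}$, one for each $t>0$, such that $d_n(t)\to0$ as $t\downarrow0$ for each $n$. This is the condition $D_0=\infty$. We require the mixtures (1.4) to satisfy

$$P_{s+t}=P_sP_t,\qquad s,t>0, \tag{3.1}$$

as operators on $L^2(\Pi)$.

THEOREM 3.1. *Let $\Pi$ be a species sampling prior. There are weights satisfying (3.1) if and only if $\Pi=\Pi(\theta\nu_0)$ for some $\theta>0$.*

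The weights here are arbitrary and need not come from a death process. In particular, (1.4) is not a transition function for the two parameter prior with $\alpha>0$, whatever the weights.

More is possible when the locations $V_i$ are forgotten. Let $p$ be the decreasing rearrangement of $\rho$, with law $\Lambda$. The operator $K_n$ preserves functions of $p$. Write $\bar K_n$ for its restriction to $L^2(\Lambda)$, and put $\bar P_t=\sum_nd_n(t)\bar K_n$. Call $\Lambda$ *nondegenerate* if no nonzero polynomial in the power sums $s_k=\sum_ip_i^k$, $k\ge2$, vanishes almost surely.

Since $\bar K_0=\bar K_1$, a death process may be stopped at $1$. It is then specified by rates $r_n\in(0,\infty)$, $n\ge2$, with $\sum1/r_n<\infty$.

THEOREM 3.2. *Let $\Pi$ be a species sampling prior with $\Lambda$ nondegenerate, as is the case under (1.2). The following are equivalent.*

(a) $\Lambda=\mathrm{PD}(\alpha,\theta)$ *for some $0\le\alpha<1$ and $\theta>-\alpha$.*

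(b) *$\bar P_t$ is a semigroup for the weights of some death process started at infinity.*

(c) *For some weights, $\bar P_t$ is the semigroup of a stationary Markov process whose paths are continuous in the product topology.*

That (a) implies (b) and (c) is known. Petrov's diffusion [24] has transition function $\bar P_t$ with $r_n=\frac12n(n-1+\theta)$; see [5] for $\alpha=0$ and [16, 30] in general. We prove the converses.

The proof passes through a commutation relation for up and down steps on partitions. Such relations are the starting assumption in [11, 14], and Petrov [25] characterizes the Ewens–Pitman partitions by a closely related one. Here the relation is deduced from the Chapman–Kolmogorov equation.

**4. Technical results.**

*Result* [A]. We prove parts (i)–(iii) of Theorem 2.1.

Let $\delta$ be a symmetric linear combination of products $\varphi_1(x_1)\cdots\varphi_n(x_n)$ of bounded continuous functions. Such statistics are dense in the domain of $A_n$. Put $G(\mu)=\int\delta\,d\mu^n$ and $\delta_1(x)=\int\delta(x,\cdot)\,d\mu^{n-1}$. Then $G\in\mathscr C$ and $\nabla G=n(\delta_1-G)$. Under $\mu^n$, the sum $\sum_l(\delta_1(X_l)-G)$ is the projection of $\delta-G$ onto sums of functions of single observations. Therefore

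$$\operatorname{Var}(\delta\mid\mu)\ge n\,\mu((\delta_1-G)^2)=n^{-1}\mu((\nabla G)^2).$$

Integrating over $\Pi$ and using (R) gives

$$\|A_n\delta\|^2+(2/n)\,\mathscr E(A_n\delta)\le\|\delta\|^2 .$$

As $\mathscr E$ is closed, this extends to all $\delta$. So $A_n=(I+2L/n)^{-1/2}T$ for a contraction $T$, and (i) follows from $K_n=A_nA_n^*$.

For the opposite direction put $L_n=\frac n2(I-K_n)$, and let $\hat\mu_n$ be the empirical measure of $X^n$. For $G\in\mathscr C$, Taylor's formula gives

$$G(\hat\mu_n)-G(\mu)=\frac1n\sum_{l=1}^n\nabla G(\mu,X_l)+O(1/n)\quad\text{in }L^2.$$

The posterior mean has no larger risk than $G(\hat\mu_n)$. Hence (2.1) yields

$$\limsup_n\langle G,L_nG\rangle\le\mathscr E_0(G). \tag{4.1}$$

The following is a direct version of Mosco's argument [21]. For every $G$,

$$\langle F,(I+L_n)^{-1}F\rangle\ge2\langle F,G\rangle-\|G\|^2-\langle G,L_nG\rangle .$$

Let $n\to\infty$ and take the supremum over $G\in\mathscr C$. By (4.1) and (R),

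$$\liminf_n\langle F,(I+L_n)^{-1}F\rangle\ge\langle F,(I+L)^{-1}F\rangle .$$

Part (i) says that $L_n\ge Y_n=L(I+2L/n)^{-1}$, and $(I+Y_n)^{-1}\to(I+L)^{-1}$ strongly by the spectral theorem. The operators $(I+Y_n)^{-1}-(I+L_n)^{-1}$ therefore lie between $0$ and $I$, and their quadratic forms tend to zero. So they tend to zero strongly, and $(I+L_n)^{-1}\to(I+L)^{-1}$ strongly.

By the Stone–Weierstrass theorem, $e^{-tL_n}\to e^{-tL}$ strongly for $t>0$. If $2m_n/n\to t>0$, then $(1-2x/n)^{m_n}-e^{-tx}\to0$ uniformly on $0\le x\le n/2$, an interval containing the spectrum of $L_n$. Hence

$$K_n^{m_n}\to e^{-tL}\quad\text{strongly}, \tag{4.2}$$

which proves (ii).

Since $L1=0$, restricting (i) to functions of mean zero gives the inequality in (iii). By (4.1), $\limsup n\gamma_n/2\le\mathscr E_0(G)/\operatorname{Var}G$ for every $G\in\mathscr C$ of positive variance. By (R), the infimum of the right side is $\gamma$. This proves (iii). □

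*Result* [B]. We prove part (iv) of Theorem 2.1, using the forward and backward martingale method of [20, 22].

Let $0\le\varphi\le1$ be measurable, and put $f(\mu)=\mu(\varphi)$ and $y_k=f(\mu_k)$. The fourth moment of a sample mean satisfies

$$E\{\hat\mu_n(\varphi)-\mu(\varphi)\}^4\le4\nu_0(\varphi)/n^2 .$$

Each of $\mu_0$ and $\mu_1$ has, jointly with the intermediate sample, the law of $(\mu,X^n)$. So $\beta=\|y_1-y_0\|_4$ satisfies $\beta^4\le64\nu_0(\varphi)/n^2$.

Put $h=K_nf-f$, so that $\|h\|_4\le\beta$, and let

$$\xi_j=y_j-y_{j-1}-h(\mu_{j-1}),\qquad \xi_j'=y_{j-1}-y_j-h(\mu_j).$$

The $\xi_j$ are martingale differences. By reversibility, so are the $\xi_j'$ in reversed time. Moreover

$$2(y_l-y_0)=\sum_{j\le l}\xi_j-\sum_{j\le l}\xi'_j+h(\mu_0)-h(\mu_l).$$

Burkholder's and Doob's inequalities, with $E\max_{l\le k}h(\mu_l)^4\le(k+1)\beta^4$, give an absolute constant $C$ such that

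$$E\max_{l\le k}|y_l-y_0|^4\le C(k/n)^2\,\nu_0(\varphi). \tag{4.3}$$

By stationarity and Kolmogorov's criterion, the processes $Z^n(\varphi)$ are tight.

Next choose compact sets $S_m$ with $\nu_0(S\setminus S_m)\le\varepsilon m^{-6}$. Applying (4.3) and Markov's inequality to the indicator of $S\setminus S_m$ gives

$$P\Big(\sup_{t\le T}Z^n_t(S\setminus S_m)>1/m\Big)\le C_T\,\varepsilon\,m^{-2}.$$

Summing over $m$ and using Prohorov's theorem gives compact containment. Hence $Z^n$ is tight in $C([0,\infty),\mathscr P(S))$; see [7], Sections 3.9 and 3.10.

Let $t_0<\cdots<t_m$, and let $F_0,\ldots,F_m$ be bounded and continuous. By (4.2), and because a single step is negligible by (4.3),

$$E\prod_jF_j(Z^n_{t_j})\to\big\langle F_0,\,e^{-(t_1-t_0)L}\big(F_1\,e^{-(t_2-t_1)L}(F_2\cdots F_m)\big)\big\rangle .$$

This identifies the limit as a stationary reversible Markov process with semigroup $e^{-tL}$.

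It remains to prove (2.2). Suppose $F_m\to0$ and $\nabla F_m\to g$. For $G\in\mathscr C$ we then have $GF_m\to0$ and $\nabla(GF_m)\to Gg$. So multiplication by $G$ preserves $\mathscr N$ and, being self-adjoint, commutes with $\Theta$. Thus $\nabla_\Pi$ obeys the product rule on $\mathscr C$. The expectation in (2.2) equals

$$2\langle GF,(I-e^{-tL})F\rangle-\langle G,(I-e^{-tL})F^2\rangle .$$

Divided by $t$, it tends to $2\mathscr E(GF,F)-\mathscr E(G,F^2)$. By the product rule this is the right side of (2.2). □

*Result* [C]. We prove Theorem 2.2.

Put $\mu^{(j)}=R_j^{-1}\sum_{l\ge j}\rho_l\delta_{V_l}$, so that $\mu^{(j)}=w_j\delta_{V_j}+(1-w_j)\mu^{(j+1)}$. For bounded $g$,

$$\operatorname{Var}_{\mu^{(j)}}(g)=w_j(1-w_j)\{g(V_j)-\mu^{(j+1)}(g)\}^2+(1-w_j)\operatorname{Var}_{\mu^{(j+1)}}(g).$$

Also $\mu$ is affine in $w_j$, with derivative $R_j(\delta_{V_j}-\mu^{(j+1)})$. Iterate the displayed identity with $g=\nabla F(\mu,\cdot)$ and use $R_j\to0$. For $F\in\mathscr C$ this gives

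$$2\mathscr E_0(F)=\sum_jJ_j(F),\qquad J_j(F)=E\bigg[\frac{w_j(1-w_j)}{R_j}\Big(\frac{\partial F}{\partial w_j}\Big)^2\bigg]. \tag{4.4}$$

For general $F\in L^2(\Pi)$, define $J_j(F)$ by the same formula if $F$ has a locally absolutely continuous version in $w_j$ for almost every value of the other coordinates. Otherwise put $J_j(F)=\infty$.

Each $J_j$ is lower semicontinuous in $L^2$. Indeed, any convergent sequence has a subsequence that converges in $L^2_{\rm loc}(0,1)$, as a function of $w_j$, for almost every value of the other coordinates. A one-dimensional Dirichlet integral with positive continuous weight is lower semicontinuous under such convergence, and Fatou's lemma applies. By (R) and (4.4), therefore,

$$\sum_jJ_j(F)\le2\mathscr E(F) \tag{4.5}$$

on the domain of $\mathscr E$. So $\mathscr E=\mathscr E_0$ on $\mathscr C$, which means $\Theta\nabla F=\nabla F$. This proves (i).

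For (ii), suppose $\mathscr E(F)=0$. By (4.5), $F$ does not depend on any one $w_j$. By Kolmogorov's zero–one law, $F=f(V_1,V_2,\ldots)$ almost surely. Exchanging $\rho_j$ and $\rho_{j+1}$ acts on $(w_j,w_{j+1})$ as a diffeomorphism of $(0,1)^2$ and fixes the other sticks, so it preserves null sets. If we also exchange $V_j$ and $V_{j+1}$, then $\mu$ is unchanged. Hence $f$ is almost surely invariant under finite permutations, and it is constant by the Hewitt–Savage law. The kernel of $L$ thus consists of constants, and (ii) follows.

For (iii), let $w\sim\mathrm{beta}(a,b)$ and let $u$ be a polynomial with $u(0)=0$. Expand

$$0\le\int_0^1\{u'-(1-a)u/w\}^2w^a(1-w)^b\,dw$$

and integrate the cross term by parts. This gives the Hardy inequality

$$(1-a)b\,E\,u(w)^2\le E[w(1-w)u'(w)^2].$$

Let $F\in\mathscr C$. The value of $F$ at $w_j=0$ depends on neither $w_j$ nor $V_j$. The Efron–Stein inequality for the independent pairs $(w_j,V_j)$, together with $R_j\le1$, gives

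$$\operatorname{Var}F\le\sum_jE(F-F|_{w_j=0})^2\le c^{-1}\sum_jJ_j(F)=2\mathscr E_0(F)/c .$$

Now (R) and Theorem 2.1(iii) complete the proof. □

*Result* [D]. Both characterizations rest on the next lemma, which uses little more than the monotonicity of $K_n$.

Let $0\le K_0\le K_1\le\cdots\le I$ be operators on a Hilbert space, with $K_n\to I$ strongly and $K_0$ an orthogonal projection. Let $W_n=(\ker K_n)^\perp$ and $W_{-1}=\{0\}$. Let $E_n$ be the projection onto $H_n=W_n\ominus W_{n-1}$. For given weights put $q_n(t)=\sum_{j\ge n}d_j(t)$.

LEMMA 4.1. *Suppose that every $H_n$ is nonzero and that $P_t=\sum_nd_n(t)K_n$ is a semigroup.*

(a) *There are $0\le\psi_0\le\psi_1\le\cdots$ and finite constants $C_n$ such that $P_t=e^{-\psi_nt}I$ on $H_n$ and*

$$e^{-\psi_nt}\le q_n(t)\le C_ne^{-\psi_nt}.$$

(b) *If $\psi_n<\psi_{n+1}$ for all $n\ge1$, then each $K_n$ is a linear combination of $E_0,\ldots,E_n$.*

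PROOF. The condition on the weights gives $P_t\to I$ strongly as $t\downarrow0$. So $P_t=e^{-tM}$ for a self-adjoint $M\ge0$.

Suppose (a) holds for indices below $n$. Then $U=W_{n-1}^\perp$ is invariant under $P_t$. For $f\in U$ we have $K_jf=0$ when $j<n$, and so

$$q_n(t)\langle f,K_nf\rangle\le\langle f,P_tf\rangle\le q_n(t)\|f\|^2. \tag{4.6}$$

Let $\psi_n$ be the bottom of the spectrum of $M$ on $U$. The right inequality in (4.6) gives $e^{-\psi_nt}\le q_n(t)$. The left one then gives

$$\langle f,K_nf\rangle\le e^{\psi_nt}\langle f,P_tf\rangle\to\|Qf\|^2\quad(t\to\infty),$$

where $Q$ projects onto $U\cap\ker(M-\psi_n)$. Thus $f\in U$ and $Qf=0$ imply $K_nf=0$, and hence $f\perp H_n$. So $H_n$ lies in the range of $Q$. Taking a nonzero $f\in H_n$ in (4.6) gives the upper bound on $q_n(t)$. The $\psi_n$ increase because the spaces $U$ decrease.

For (b), we have $K_0=E_0$. Let $n\ge1$, and suppose $K_0,\ldots,K_{n-1}$ lie in the span $\mathscr S$ of $E_0,\ldots,E_n$. In operator norm, $P_t$ is within $e^{-\psi_{n+1}t}$ of $\mathscr S$, and within $q_{n+1}(t)$ of $\sum_{j\le n}d_j(t)K_j$. Therefore

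$$d_n(t)\operatorname{dist}(K_n,\mathscr S)\le(1+C_{n+1})e^{-\psi_{n+1}t}.$$

But $d_n(t)\ge e^{-\psi_nt}-C_{n+1}e^{-\psi_{n+1}t}$. Letting $t\to\infty$ gives $K_n\in\mathscr S$. □

PROOF OF THEOREM 3.1. Sufficiency is the result of [6, 29]. Assume (3.1).

Write $X_l=V_{I_l}$, where the $I_l$ are drawn from $\rho$ independently of the locations. Let $\pi_n$ be the partition of $\{1,\ldots,n\}$ by equal values. For a block $b$, let $\rho_b$ and $V_b$ be the weight and location of its atom. Every partition has positive probability, since there are infinitely many atoms.

*Step 1: test functions.* Let $\varphi$ be bounded and measurable with $\nu_0(\varphi)=0$ and $\nu_0(\varphi^2)=1$. Put

$$F_k=\sum_{i_1,\ldots,i_k\ \mathrm{distinct}}\ \prod_{j=1}^k\rho_{i_j}\varphi(V_{i_j}).$$

This is the image under $A_k$ of $1\{X_1,\ldots,X_k\text{ distinct}\}\prod_j\varphi(X_j)$, so $F_k\in W_k$. Unobserved locations remain independent draws from $\nu_0$, and observed locations carry no information on the weights beyond $\pi_n$. Hence

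$$E(F_k\mid X^n)=\sum_{b_1,\ldots,b_k}g(b_1,\ldots,b_k)\prod_j\varphi(V_{b_j}),\qquad g(b_1,\ldots,b_k)=E(\rho_{b_1}\cdots\rho_{b_k}\mid\pi_n),$$

where the sum is over distinct blocks. It vanishes for $n<k$, so $0\ne F_k\in H_k$, and Lemma 4.1 applies.

For $\mathbf i=(i_1,\ldots,i_k)$, let $c_n(\mathbf i)$ be the conditional expectation, given $\rho$, of $g$ evaluated at the blocks of the atoms $i_1,\ldots,i_k$. Here $g$ is taken to be zero if one of these atoms is unobserved. Then

$$K_nF_k=\sum_{\mathbf i}c_n(\mathbf i)\prod_j\varphi(V_{i_j}).$$

Given $\rho$, the products belonging to different sets of indices are orthonormal. So $P_1F_k=e^{-\psi_k}F_k$ gives, almost surely,

$$\sum_nd_n(1)\,c_n(\mathbf i)=e^{-\psi_k}\prod_j\rho_{i_j}. \tag{4.7}$$

*Step 2: the $\psi_k$ are strictly increasing.* Fix $k\ge1$. For $n\ge k$, let $\varepsilon_n>0$ be the least of the finitely many values of $E(\rho_{b_1}^2\rho_{b_2}\cdots\rho_{b_k}\mid\pi_n)$. The blocks other than $b_1$ have total weight at most $1-\rho_{b_1}$. Therefore

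$$\sum_{b\notin\{b_1,\ldots,b_k\}}g(b_1,\ldots,b_k,b)\le g(b_1,\ldots,b_k)-\varepsilon_n .$$

The atoms $i_1,\ldots,i_k$ are all observed with probability at least $\prod_j\rho_{i_j}$, so

$$\sum_{l\notin\mathbf i}c_n(\mathbf i,l)\le c_n(\mathbf i)-\varepsilon_n\prod_j\rho_{i_j}.$$

Average over $n$ and use (4.7) for $k$ and $k+1$:

$$e^{-\psi_{k+1}}\Big(1-\sum_j\rho_{i_j}\Big)\le e^{-\psi_k}-\sum_{n\ge k}d_n(1)\varepsilon_n .$$

The last sum is positive because $q_k(1)>0$. Letting all $i_j\to\infty$ gives $\psi_{k+1}>\psi_k$.

By Lemma 4.1(b) there are constants $\kappa_n$ with $K_nF_1=\kappa_nF_1$. That is, $c_n(i)=\kappa_n\rho_i$ for all $i$.

*Step 3: two expressions for $\kappa_n$.* Let $a_n=E\sum_i\rho_i(1-\rho_i)^n$ be the probability that $X_{n+1}$ is a new value. Summing $c_n(i)=\kappa_n\rho_i$ over $i$ and taking expectations gives

$$\kappa_n=1-a_n. \tag{4.8}$$

For a partition $\pi$ of $\{1,\ldots,n-1\}$, let $g^*(\pi)$ be the conditional mean of $\rho_{I_n}$ given that $\pi_n$ is $\pi$ with the singleton $\{n\}$ added. Atom $i$ is drawn more than once with probability $O(\rho_i^2)$. By exchangeability,

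$$c_n(i)=n\rho_iE(g^*(\pi_{n-1})\mid\rho)+O(\rho_i^2).$$

Divide by $\rho_i$, let $i\to\infty$, and take expectations:

$$\kappa_n=n\,E\,g^*(\pi_{n-1}). \tag{4.9}$$

*Step 4: the Pólya urn.* Define $\theta>0$ by $\kappa_1=E\sum_i\rho_i^2=1/(1+\theta)$. We show by induction that

$$P(X_{n+1}\in\cdot\mid X^n)=\frac{\theta\nu_0+\sum_{l\le n}\delta_{X_l}}{\theta+n}. \tag{4.10}$$

First, $\kappa_n=n/(n+\theta)$ implies (4.10). Indeed $\|F_1\|^2=\kappa_1$, so by (2.1) the Bayes risk for $F_1=\mu(\varphi)$ is $(1-\kappa_n)\kappa_1=\kappa_1\theta/(n+\theta)$. The estimator $\sum_l\varphi(X_l)/(n+\theta)$ has risk

$$\frac{n+n(n-1)\kappa_1}{(n+\theta)^2}-\frac{2n\kappa_1}{n+\theta}+\kappa_1=\frac{\kappa_1\theta}{n+\theta}.$$

So it is the posterior mean, for every $\varphi$. This gives (4.10), in particular for $n=1$.

Now let $n\ge2$ and assume (4.10) for $n-1$. Given $\pi_{n-1}$, the probability that $X_n$ is new is the constant $a_{n-1}=\theta/(\theta+n-1)$. Hence

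$$a_{n-1}\,E\,g^*(\pi_{n-1})=E\sum_i\rho_i^2(1-\rho_i)^{n-1}=a_{n-1}-a_n .$$

With (4.8) and (4.9) this gives $1-a_n=n(1-a_n/a_{n-1})$, whose solution is $a_n=\theta/(n+\theta)$. So $\kappa_n=n/(n+\theta)$, and the induction is complete.

By [1], (4.10) identifies $\Pi$ as $\Pi(\theta\nu_0)$. The characterization of the Dirichlet process by linear prediction is classical; see [19]. □

PROOF OF THEOREM 3.2. We first check nondegeneracy under (1.2). Given the sticks $w_j$, $j\ge m$, the vector $(\rho_1,\ldots,\rho_{m-1})$ has a density, and

$$s_k=\sum_{i<m}\rho_i^k+\Big(1-\sum_{i<m}\rho_i\Big)^kt_k$$

with constants $t_k$. On the face $\sum_{i<m}\rho_i=1$, the Jacobian of $(s_2,\ldots,s_m)$ is $\det(k\rho_i^{k-1})$. This is nonzero when the $\rho_i$ are distinct and positive. So a nonzero polynomial in $s_2,\ldots,s_m$ is a nonzero polynomial in $\rho_1,\ldots,\rho_{m-1}$, and it vanishes with probability zero.

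Now let $\Lambda$ be nondegenerate, and give $s_k$ degree $k$. Let $\eta_n$ be the integer partition formed by the block sizes of $\pi_n$, and let $\ell_n$ be the $L^2$ space of its law. Restrict $A_n$ to $\ell_n$, so that $\bar K_n=A_nA_n^*$.

The probabilities $P(\eta_n=\eta\mid p)$ are multiples of the monomial symmetric functions of degree $n$. As $s_1=1$, they span the polynomials of degree at most $n$. By nondegeneracy, the dimension of this space is the number of partitions of $n$. Thus $A_n$ is a bijection from $\ell_n$ onto this space, which is $W_n$.

We apply Lemma 4.1 to $\bar K_1,\bar K_2,\ldots$, with $d_0$ added to $d_1$. We keep the indices, so that $H_1$ consists of the constants.

*Step 1: under (b) or (c), $\psi_2<\psi_3<\cdots$.* Assume (b), and let $f\in H_k$, $k\ge2$, have norm one. The numbers $u_n=\langle f,\bar K_nf\rangle$ lie in $[0,1]$ and vanish for $n<k$, while $u_k>0$. For $n\ge2$, the Laplace transform of $d_n$ is $r_n^{-1}\prod_{m\ge n}(1+z/r_m)^{-1}$. Transforming $e^{-\psi_kt}=\sum_nd_n(t)u_n$ gives

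$$\prod_{m\ge k}\Big(1+\frac z{r_m}\Big)=(z+\psi_k)\sum_{n\ge k}\frac{u_n}{r_n}\prod_{k\le m<n}\Big(1+\frac z{r_m}\Big).$$

The product on the left and the series on the right are entire functions of $z$. At $z=-r_k$ the series equals $u_k/r_k\ne0$. Hence $\psi_k=r_k$, and $-r_k$ is a simple zero of the left side. So $r_m\ne r_k$ for $m>k$. The $\psi_k$ are thus distinct, and they are nondecreasing by Lemma 4.1(a).

Assume (c) instead. By Lemma 4.1(a), polynomials lie in the domain of $M$, and $Mf-\psi_kf$ has degree less than $k$ when $f$ has degree $k$. The process $f(p_t)+\int_0^tMf(p_s)\,ds$ is a continuous martingale, so Itô's formula gives

$$M(fgh)=fM(gh)+gM(fh)+hM(fg)-fgMh-fhMg-ghMf.$$

By nondegeneracy this is an identity of polynomials. Take $f,g,h=s_a,s_b,s_c$ and compare the terms of top degree. This shows that $\psi_{a+c}-\psi_a-\psi_c$ is additive in $a\ge2$.

An additive function on $\{2,3,\ldots\}$ is linear. By symmetry, $\psi_{a+c}-\psi_a-\psi_c=2uac$ for a constant $u$, and then $\psi_k=uk^2+vk$ for a constant $v$. We have $\psi_2\ge0$, and $\psi_k\to\infty$ because $e^{-\psi_k}\le q_k(1)$. So either $u>0$ and $v\ge-2u$, or $u=0$ and $v>0$. In both cases the sequence is strictly increasing.

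By Lemma 4.1(b), $\bar K_n$ acts on $H_k$ as a scalar $\kappa_{n,k}$, which is positive exactly when $k\le n$.

*Step 2: a commutation relation.* Define $U_n:\ell_{n-1}\to\ell_n$ by $U_n\delta=E(\delta(\eta_{n-1})\mid\eta_n)$. Then $A_nU_n=A_{n-1}$. For $n\ge2$ put

$$B=U_nU_n^*,\qquad C=U_{n+1}^*U_{n+1}.$$

These are Markov matrices on the partitions of $n$. The first deletes a uniformly chosen observation and then draws a predictive one. The second takes these steps in the opposite order.

The space $\ell_n$ is the orthogonal sum of the $n$ subspaces $A_n^*H_k$, $1\le k\le n$. Let $f\in H_k$. Since $A_nBA_n^*=\bar K_{n-1}$ and $A_n$ is injective,

$$BA_n^*f=(\kappa_{n-1,k}/\kappa_{n,k})A_n^*f .$$

Similarly $U_{n+1}A_n^*f=(\kappa_{n,k}/\kappa_{n+1,k})A_{n+1}^*f$, and so

$$CA_n^*f=(\kappa_{n,k}/\kappa_{n+1,k})A_n^*f .$$

Thus $B$ and $C$ lie in the $n$-dimensional algebra of operators that are scalar on each summand.

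We now use a diameter argument familiar from distance-regular graphs. Both $B$ and $C$ change the number of blocks by at most one. Let $\eta^{(j)}=(n-j,1^j)$ for $0\le j\le n-1$. The entry $B^i(\eta^{(0)},\eta^{(j)})$ is zero for $i<j$ and positive for $i=j$. So $I,B,\ldots,B^{n-1}$ are linearly independent, and they span the algebra. Write $C=\sum_{i<n}e_iB^i$. Since $C(\eta^{(0)},\eta^{(j)})=0$ for $j\ge2$, we find successively that $e_{n-1}=\cdots=e_2=0$. Therefore

$$C=e_0I+e_1B. \tag{4.11}$$

*Step 3: the prediction rule.* Given $\eta$, let $v(j\mid\eta)>0$ be the probability that the next observation joins a specified block of size $j$. The value $j=0$ refers to a new block. Let $m_j(\eta)$ be the number of blocks of size $j$, with $m_0=1$.

Take a partition $\zeta$ of $n-1$ and two different available sizes $i,j\ge0$. Form $\eta$ by enlarging a block of size $i$, $\eta'$ by enlarging a block of size $j$, and $\xi$ by doing both. The only intermediate states between $\eta$ and $\eta'$ are $\zeta$ and $\xi$, so

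$$B(\eta,\eta')=\frac{(i+1)m_{i+1}(\eta)}n\,m_j(\zeta)v(j\mid\zeta),\qquad C(\eta,\eta')=m_j(\eta)v(j\mid\eta)\,\frac{(i+1)m_{i+1}(\xi)}{n+1}.$$

Here $m_{i+1}(\eta)m_j(\zeta)=m_j(\eta)m_{i+1}(\xi)$. If $j=i+1$, both sides equal $m(m-1)$ with $m=m_j(\eta)$. Otherwise the factors agree. So (4.11) gives $v(j\mid\eta)=\lambda_nv(j\mid\zeta)$, where $\lambda_n>0$ depends only on $n$.

Put $\sigma_1=1$, $\sigma_n=\sigma_{n-1}/\lambda_n$ and $u(j\mid\eta)=\sigma_{|\eta|}v(j\mid\eta)$. Then $u(j\mid\cdot)$ is unchanged when a block of size other than $j$ is enlarged. Consequently $u(0\mid\eta)=y_N$ depends only on the number $N$ of blocks. For $j\ge1$, we may remove all the other blocks of size at most $j$, and shrink the larger ones to size $j+1$. So $u(j\mid\eta)=f(j,r)$ depends only on $j$ and the number $r$ of blocks larger than $j$.

The predictive probabilities sum to one. For the partitions $(a)$, $(a,1)$ and $(a,a)$ this reads

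$$f(a,0)+y_1=\sigma_a,\qquad f(a,0)+f(1,1)+y_2=\sigma_{a+1},\qquad 2f(a,0)+y_2=\sigma_{2a},$$

with $a\ge2$ in the second equation and $a\ge1$ in the others. The first two give $\sigma_a=xa+\tau$ for $a\ge2$, with constants $x$ and $\tau$. The first and third show that $2\sigma_a-\sigma_{2a}$ is constant, which extends this formula to $a=1$. Hence $f(j,0)=xj-h$, where $h=y_1-\tau$.

The partition $(1^N)$ now gives $y_N=\tau+Nh$, and the partition $((j+1)^r,j)$ gives $f(j,r)=xj-h$. All these numbers are positive, so $0\le h<x$ and $\tau>-h$. With $\alpha=h/x$ and $\theta=\tau/x$ we obtain

$$v(j\mid\eta)=\frac{j-\alpha}{n+\theta},\qquad v(0\mid\eta)=\frac{\theta+N\alpha}{n+\theta},\qquad n=|\eta|.$$

This is Pitman's prediction rule [26], so $\Lambda=\mathrm{PD}(\alpha,\theta)$. □

**5. Discussion.** The Gibbs sampler has a diffusion limit for every prior, but for species sampling priors the finite sample representation (1.4) is special to the Dirichlet process. We close with some comments on the scope of these statements.

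5.1. *The role of the relaxation.* The form $\mathscr E$ cannot be replaced by $\mathscr E_0$ in Theorem 2.1. If $\Pi$ has finite support, any values on the support are taken by a polynomial whose gradient vanishes there. Then $\mathscr E=0$, and $Z$ is constant in time. The projection $\Theta$ removes the directions in which the prior does not let $\mu$ move. Theorem 2.2 shows that no direction is removed for stick-breaking priors.

The convergence in Theorem 2.1(iv) is from stationarity, and it extends at once to initial laws absolutely continuous with respect to $\Pi$. We make no claim about arbitrary fixed starting points.

5.2. *Finitely many atoms.* Theorem 3.1 uses the fact that there are infinitely many atoms. Suppose instead that $\mu$ has $N$ atoms of weight $1/N$, and let the sample size be Poisson with mean $-N\log(1-e^{-t})$. Each atom is then observed, and so kept, independently with probability $e^{-t}$. The others are redrawn from $\nu_0$. Thus (3.1) holds, although the prior is not Dirichlet. We do not know whether Theorem 3.2 remains true for arbitrary weights, without the death process or continuity assumption.

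5.3. *A bound on the Bayes risk.* By (2.1), Theorem 2.1(i) states that

$$E\operatorname{Var}(F(\mu)\mid X_1,\ldots,X_n)\ge\big\langle F,\,2L(n+2L)^{-1}F\big\rangle$$

for every prior, every $n\ge1$ and every $F\in L^2(\Pi)$. Equality holds for linear functionals under the Dirichlet process, where both sides are $\theta\operatorname{Var}F/(n+\theta)$. Under Theorem 2.2(iii), the bound shows that $n$ observations leave at least the fraction $c/(n+c)$ of the prior variance of every square integrable parameter.

## REFERENCES

[1] BLACKWELL, D. and MACQUEEN, J. B. (1973). Ferguson distributions via Pólya urn schemes. *Ann. Statist.* **1** 353–355.

[2] BOUCHITTÉ, G., BUTTAZZO, G. and SEPPECHER, P. (1997). Energies with respect to a measure and applications to low dimensional structures. *Calc. Var. Partial Differential Equations* **5** 37–54.

[3] BROWN, L. D. and GAJEK, L. (1990). Information inequalities for the Bayes risk. *Ann. Statist.* **18** 1578–1594.

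[4] DIACONIS, P., KHARE, K. and SALOFF-COSTE, L. (2008). Gibbs sampling, exponential families and orthogonal polynomials. *Statist. Sci.* **23** 151–178.

[5] ETHIER, S. N. (1992). Eigenstructure of the infinitely-many-neutral-alleles diffusion model. *J. Appl. Probab.* **29** 487–498.

[6] ETHIER, S. N. and GRIFFITHS, R. C. (1993). The transition function of a Fleming–Viot process. *Ann. Probab.* **21** 1571–1590.

[7] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley, New York.

[8] FENG, S. and SUN, W. (2010). Some diffusion processes associated with two parameter Poisson–Dirichlet distribution and Dirichlet process. *Probab. Theory Related Fields* **148** 501–525.

[9] FENG, S. and SUN, W. (2026). Dynamical models for the two-parameter Poisson–Dirichlet distribution and the Pitman–Yor process. arXiv:2606.08925.

[10] FENG, S. and WANG, F.-Y. (2007). A class of infinite-dimensional diffusion processes with connection to population genetics. *J. Appl. Probab.* **44** 938–949.

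[11] FÉRAY, V. and RIVERA-LOPEZ, K. (2025). Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions. arXiv:2512.20338.

[12] FLEMING, W. H. and VIOT, M. (1979). Some measure-valued Markov processes in population genetics theory. *Indiana Univ. Math. J.* **28** 817–843.

[13] FORMAN, N., RIZZOLO, D., SHI, Q. and WINKEL, M. (2022). A two-parameter family of measure-valued diffusions with Poisson–Dirichlet stationary distributions. *Ann. Appl. Probab.* **32** 2211–2253.

[14] FULMAN, J. (2009). Commutation relations and Markov chains. *Probab. Theory Related Fields* **144** 99–136.

[15] GILL, R. D. and LEVIT, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[16] GRIFFITHS, R. C., RUGGIERO, M., SPANÒ, D. and ZHOU, Y. (2021). Dual process in the two-parameter Poisson–Dirichlet diffusion. arXiv:2102.08520.

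[17] KLARTAG, B. and ORDENTLICH, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.

[18] LI, S. and ZADIK, I. (2026). Functional inequalities from the fundamental limits of Bayesian estimation. arXiv:2611.05831.

[19] LO, A. Y. (1991). A characterization of the Dirichlet process. *Statist. Probab. Lett.* **12** 185–187.

[20] LYONS, T. J. and ZHENG, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158** 249–271.

[21] MOSCO, U. (1994). Composite media and asymptotic Dirichlet forms. *J. Funct. Anal.* **123** 368–421.

[22] NAOR, A., PERES, Y., SCHRAMM, O. and SHEFFIELD, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. *Duke Math. J.* **134** 165–197.

[23] OVERBECK, L., RÖCKNER, M. and SCHMULAND, B. (1995). An analytic approach to Fleming–Viot processes with interactive selection. *Ann. Probab.* **23** 1–36.

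[24] PETROV, L. (2009). Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. *Funct. Anal. Appl.* **43** 279–296.

[25] PETROV, L. (2013). $\mathfrak{sl}(2)$ operators and Markov processes on branching graphs. *J. Algebraic Combin.* **38** 663–720.

[26] PITMAN, J. (1995). Exchangeable and partially exchangeable random partitions. *Probab. Theory Related Fields* **102** 145–158.

[27] PITT, M. K., CHATFIELD, C. and WALKER, S. G. (2002). Constructing first order stationary autoregressive models via latent processes. *Scand. J. Statist.* **29** 657–663.

[28] SIMON, B. (1978). A canonical decomposition for quadratic forms with applications to monotone convergence theorems. *J. Funct. Anal.* **28** 377–385.

[29] WALKER, S. G., HATJISPYROS, S. J. and NICOLERIS, T. (2007). A Fleming–Viot process and Bayesian nonparametrics. *Ann. Appl. Probab.* **17** 67–80.

[30] ZHOU, Y. (2015). Ergodic inequality of a two-parameter infinitely-many-alleles diffusion model. *J. Appl. Probab.* **52** 238–246.
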